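\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite,hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RePart}{Re}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\title[Irreducibility and Zeros of Rudin--Shapiro Polynomials]{Irreducibility and Zeros of the Rudin--Shapiro Polynomials}
\author{Claude}
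\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Rudin--Shapiro polynomials $P_k$ and $Q_k$ form the Golay complementary pair of length $2^k$ that is obtained from $(1,1)$ by repeated concatenation.
Brillhart, Lomont, and Morton proved in 1976 that they vanish at no root of unity other than $\pm1$.
Erd\'elyi asked whether they have any other zeros on the unit circle, and whether asymptotically half of their zeros lie inside it.
We show that there are no other zeros on the circle and that the proportion inside tends to $1/2$.
We also find their complete factorization: for $k\geq2$ they are irreducible over the rationals, apart from a factor $1\pm z$ when $k$ is odd.
Unless $k=3$, nothing more splits off over any cyclotomic field.
A factorization theorem of the same kind holds for the sequences grown from any binary Golay pair of length $2^r10^s26^t$.
Finally, we prove that every standard binary Golay sequence is determined among binary sequences, up to sign and reversal, by its autocorrelation.
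\end{abstract}
\maketitle

\section{Introduction}
Our subject is the zeros and factors of sequences, so we regard a {\it sequence} $(f_0,\ldots,f_{n-1})$ of complex numbers with $f_0f_{n-1}\neq0$ as the polynomial $f(z)=\sum_j f_jz^j$, and we call $n$ its {\it length}.
It is {\it binary} if all its terms lie in $\{-1,1\}$.
Its {\it autocorrelation at shift $s$} is $C_f(s)=\sum_j f_{j+s}\conj{f_j}$, where terms with indices out of range count as zero.
The {\it reverse} of $f$ is $f^*(z)=z^{n-1}f(1/z)$, and $f$ is {\it reciprocal} if $f^*=\pm f$.
The {\it concatenation} of $f$ with a sequence $g$ is $f|g=f+z^ng$.

Binary sequences $a$ and $b$ of length $\ell$ form a {\it Golay pair} if $C_a(s)+C_b(s)=0$ for all $s\neq0$.
Equivalently,
\begin{equation}\label{golay}
a(z)a(1/z)+b(z)b(1/z)=2\ell.
\end{equation}
The {\it Golay--Rudin--Shapiro recursion} \cite{Golay-51,Shapiro,Rudin} takes a Golay pair $(a,b)$ to the Golay pair $(a|b,\,a|{-b})$.
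When it is started at $P_0=Q_0=1$, it produces the {\it Rudin--Shapiro polynomials}
\[
P_{k+1}=P_k+z^{2^k}Q_k,\qquad Q_{k+1}=P_k-z^{2^k}Q_k.
\]

The values of these polynomials on the unit circle are well understood.
Rodgers \cite{Rodgers} found their limiting distribution, as conjectured by Saffari and by Montgomery, and Erd\'elyi \cite{Erdelyi-Mahler} found their asymptotic Mahler measure.
Less is known about the zeros.
Brillhart \cite{Brillhart} showed that $P_k$ and $Q_k$ each have exactly one real zero when $k\geq1$.
Brillhart, Lomont, and Morton \cite{BLM} showed that no root of unity other than $\pm1$ is a zero.
Erd\'elyi \cite{Erdelyi-osc} proved that the number of zeros on the unit circle is $o(2^k)$, and that a positive proportion of the zeros lie within $O(2^{-k})$ of the circle.
He asked whether $\pm1$ are the only possible zeros on the circle, and whether asymptotically half of the zeros lie in the open unit disk.
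As far as we know, these questions have remained open, as has the question of how $P_k$ and $Q_k$ factor over $\Q$.
Our first two theorems answer all three.

\begin{theorem}\label{main}
Let $k\geq2$.
If $k$ is even, then $P_k$ and $Q_k$ are irreducible over $\Q$ and have no zero on the unit circle.
If $k$ is odd, then $P_k/(1+z)$ and $Q_k/(1-z)$ are polynomials that are irreducible over $\Q$ and have no zero on the unit circle.
\end{theorem}

\begin{theorem}\label{half}
Each of $P_k$ and $Q_k$ has $(1/2+o(1))2^k$ zeros in the open unit disk as $k\to\infty$.
\end{theorem}

Our approach has points in common with that of Katz and Moore \cite{Katz-Moore}, who study demerit factors.
They treat complementarity as the identity \eqref{golay} between Laurent polynomials, expand the output of the recursion in terms of an arbitrary input pair, and separate the resulting terms by degree.
Their conclusions then hold for every seed pair.
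We follow them in allowing an arbitrary seed, and we evaluate \eqref{golay} at algebraic numbers off the unit circle, where it restricts both complex and $2$-adic absolute values.
It turns out that only the last two steps of the recursion matter, so \cref{main} is a special case of a theorem about an arbitrary seed.

\begin{theorem}\label{seed}
Let $(a,b)$ be a Golay pair of length $\ell$, let $f=a|b|a|{-b}$, and let $c$ be the monic greatest common divisor of $a$ and $z^{2\ell}-1$.
\begin{enumerate}[(i).]
\item The zeros of $f$ on the unit circle are exactly the zeros of $c$, and they are simple.
\item If $-1$ is congruent to a power of $2$ modulo the odd part of $\ell$, then $f/c$ is irreducible over $\Q$.
\end{enumerate}
\end{theorem}

The hypothesis in (ii) holds for all the lengths $\ell=2^r10^s26^t$ supplied by Turyn's construction \cite{Turyn}, because $2^{6\cdot65^j}\equiv-1\pmod{65^{j+1}}$ for every $j\geq0$.

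Irreducibility is closely tied to the question of when two sequences have the same autocorrelation.
We call a binary sequence $f$ {\it rigid} if the only binary sequences with the same autocorrelation as $f$ are $\pm f$ and $\pm f^*$.
Write an integer $0\leq x<2^m$ as $x=\sum_{i<m}x_i2^i$ with $x_i\in\{0,1\}$.
A {\it standard} binary Golay sequence of length $2^m$ is one with terms $f_x=(-1)^{F(x)}$, where
\begin{equation}\label{standard}
F(x)=\sum_{i=0}^{m-2}x_{\pi(i)}x_{\pi(i+1)}+(\text{an affine function of }x_0,\ldots,x_{m-1})
\end{equation}
and $\pi$ is a permutation of $\{0,\ldots,m-1\}$.
The sequences of $F$ and $F+x_{\pi(0)}$ form a Golay pair \cite{Golay-61,Davis-Jedwab}.
Li and Chu \cite{Li-Chu} discovered quaternary Golay sequences of length $16$ that lie outside the quaternary version of this family.
Fiedler and Jedwab \cite{Fiedler-Jedwab} traced these to unrelated sequences of length $8$ that happen to share an autocorrelation, and they raised the question of where else this occurs.
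For binary Golay sequences of length below $100$, the question can be decided from the enumeration of Borwein and Ferguson \cite{Borwein-Ferguson}.
The next two theorems apply to all the lengths $2^m$.

\begin{theorem}\label{std}
For $m\geq2$, every standard binary Golay sequence of length $2^m$ is rigid and has exactly one nonreciprocal irreducible factor over $\Q$, counted with multiplicity.
If one member of a binary Golay pair is standard, then so is the other.
\end{theorem}

\begin{theorem}\label{cyc}
Let $k\geq2$ with $k\neq3$.
The irreducible polynomials in \cref{main} remain irreducible over every cyclotomic field.
Consequently, a sequence that has its terms in a cyclotomic field and has the same autocorrelation as $P_k$ is $uP_k$ or $uP_k^*$ for some $u$ with $|u|=1$.
\end{theorem}

The case $k=3$ is a true exception, and it is an instance of the coincidence at length $8$ just mentioned.

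Several of our tools come from other work.
The device of reversing one factor of a polynomial and comparing Euclidean norms is due to Ljunggren \cite{Ljunggren} and was developed by Filaseta \cite{Filaseta}.
Borwein, Dobrowolski, and Mossinghoff \cite{BDM} played the congruence satisfied by a polynomial with odd coefficients against the size of its zeros.
Bary-Soroker, Hokken, Kozma, and Poonen \cite{BHKP} used that congruence to prove irreducibility for random binary sequences of special lengths.
The proof of \cref{half} adapts the representation-theoretic method of Rodgers \cite{Rodgers} and uses the theorem of \cite{Erdelyi-Mahler}.

\cref{prelim} fixes notation and collects basic facts about Golay pairs.
\cref{recip} determines the reciprocal factors of $a|b|a|{-b}$, and \cref{rigidity} proves rigidity for these sequences and for the standard ones.
\cref{proofs} combines the two to prove Theorems \ref{main}, \ref{seed}, and \ref{std}.
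\cref{cycsec} proves \cref{cyc}, \cref{disk} proves \cref{half}, and \cref{open} lists two questions that remain.

\section{Preliminaries}\label{prelim}

For a Laurent polynomial $f=\sum_jf_jz^j$, we write $\conj f=\sum_j\conj{f_j}z^{-j}$ as in \cite{Katz-Moore}, so that $f\conj f=\sum_sC_f(s)z^s$.
For a sequence $f$ we put $f^\ddag=z^{\deg f}\conj f$, which equals $f^*$ when the terms are real.
The maps $f\mapsto f^*$ and $f\mapsto f^\ddag$ are multiplicative involutions.
Sequences with equal autocorrelations have equal lengths, and two sequences $f$ and $g$ have equal autocorrelations if and only if $ff^\ddag=gg^\ddag$.
A binary sequence $f$ of length $n$ satisfies
\begin{equation}\label{modtwo}
(z-1)f(z)\equiv z^n-1\pmod 2,
\end{equation}
and its zeros are algebraic units.

\begin{lemma}\label{basic}
Let $(a,b)$ be a Golay pair of length $\ell$.
\begin{enumerate}[(i).]
\item The polynomials $a$ and $b$ are coprime.
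\item Either $\ell=1$ or $\ell$ is even.
\item For $\alpha\in\C$ we have $|a(\alpha)|^2+|b(\alpha)|^2\leq2\ell\max\{1,|\alpha|\}^{2\ell-2}$, with equality when $|\alpha|=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A common zero would contradict \eqref{golay}, which proves (i).
Part (ii) is due to Golay \cite{Golay-61}.
The left side in (iii) is subharmonic and equals $2\ell$ on the unit circle, which gives the bound for $|\alpha|\leq1$.
For $|\alpha|>1$, apply this bound to the Golay pair $(a^*,b^*)$ at $1/\alpha$.
\end{proof}

We give a name to the effect of two steps of the recursion.

\begin{construction}[Double concatenation]\label{dc}
For binary sequences $a$ and $b$ of length $\ell$, let
\[
\DC(a,b)=a|b|a|{-b}=(1+w^2)a+w(1-w^2)b,\qquad\text{where }w=z^\ell.
\]
Its reverse is ${-b^*}|a^*|b^*|a^*$.
Two steps of the Golay--Rudin--Shapiro recursion take $(a,b)$ to the pair $(\DC(a,b),\DC(b^*,-a^*)^*)$.
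In particular, $P_k=\DC(P_{k-2},Q_{k-2})$ for $k\geq2$.
\end{construction}

Thus \cref{seed} describes both members of every pair that the recursion produces from its second step onward.
For the Rudin--Shapiro polynomials there is a more direct link between the two members (see \cite{Brillhart-Carlitz}).

\begin{lemma}\label{PQ}
For $k\geq1$ we have $P_k^*(-z)=(-1)^{k+1}Q_k(z)$.
\end{lemma}
\begin{proof}
The case $k=1$ is clear.
Reversing the identity for $k$ gives $Q_k^*(-z)=(-1)^kP_k(z)$.
Since $P_{k+1}^*=Q_k^*|P_k^*$ and $2^k$ is even, we get $P_{k+1}^*(-z)=(-1)^k(P_k|{-Q_k})=(-1)^{k}Q_{k+1}(z)$.
\end{proof}

\section{Reciprocal Factors}\label{recip}

Throughout this section, $(a,b)$ is a Golay pair of length $\ell$ and $f=\DC(a,b)$.
We call $\alpha$ a {\it paired zero} of $f$ if $f(\alpha)=f(1/\alpha)=0$.
Every zero of a reciprocal factor is paired, and so is every zero on the unit circle.
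The set of paired zeros is closed under inversion and under algebraic conjugation.
Complementarity lets us solve for the power spectra of $a$ and $b$ at such a point.

\begin{lemma}\label{spectra}
If $\alpha$ is a paired zero of $f$ and $\omega=\alpha^\ell$, then
\[
a(\alpha)a(1/\alpha)=-\frac\ell2(\omega-\omega^{-1})^2\quad\text{and}\quad b(\alpha)b(1/\alpha)=\frac\ell2(\omega+\omega^{-1})^2.
\]
\end{lemma}
\begin{proof}
The equations $f(\alpha)=0$ and $f(1/\alpha)=0$ read
\begin{align*}
(\omega+\omega^{-1})a(\alpha)&=\omega(\omega-\omega^{-1})b(\alpha),\\
(\omega+\omega^{-1})a(1/\alpha)&=-\omega^{-1}(\omega-\omega^{-1})b(1/\alpha).
\end{align*}
Put $A=a(\alpha)a(1/\alpha)$ and $B=b(\alpha)b(1/\alpha)$.
The product of the two equations is $(\omega+\omega^{-1})^2A+(\omega-\omega^{-1})^2B=0$, and \eqref{golay} gives $A+B=2\ell$.
This linear system has determinant $4$, and its solution is the one stated.
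\end{proof}

We now estimate $\omega-\omega^{-1}$, first in $\C$ and then $2$-adically.

\begin{lemma}\label{arch}
If $\alpha$ is a paired zero of $f$ and $\omega=\alpha^\ell$, then $|\omega-\omega^{-1}|<5/2$.
\end{lemma}
\begin{proof}
We may assume that $R=|\omega|\geq1$.
By \cref{spectra} and the parallelogram law,
\[
|a(\alpha)a(1/\alpha)|+|b(\alpha)b(1/\alpha)|=\ell(R^2+R^{-2}).
\]
By the Cauchy--Schwarz inequality and \cref{basic}(iii), the left side is at most $2\ell|\alpha|^{\ell-1}\leq2\ell R$.
Hence $R<2$, and $|\omega-\omega^{-1}|\leq R+R^{-1}<5/2$.
\end{proof}

\begin{lemma}\label{adic}
If $\ell$ is even, $\alpha$ is a paired zero of $f$, and $\omega=\alpha^\ell$, then $(\omega-\omega^{-1})/4$ is an algebraic integer.
\end{lemma}
\begin{proof}
Since $\alpha$ is a unit, it is enough to show that $v(\omega-\omega^{-1})\geq2$ for every valuation $v$ of $\Q(\alpha)$ with $v(2)=1$.
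Put $t=v(\omega-1)=v(\omega^{-1}-1)$.
Applying \eqref{modtwo} to $f$ gives $(\omega-1)^4\equiv\omega^4-1\equiv0\pmod2$, so $t>0$.

Suppose that $t<1$.
Then $v(\omega+1)=t$, so $v(\omega-\omega^{-1})=2t$.
As $\ell/2$ is an integer, \cref{spectra} gives $v(a(\alpha)a(1/\alpha))\geq4t$.
On the other hand, applying \eqref{modtwo} to $a$ gives $v((\alpha-1)a(\alpha))=t$.
So $v(a(\alpha))\leq t$, and likewise $v(a(1/\alpha))\leq t$.
Thus $4t\leq2t$, which is impossible.

Therefore $t\geq1$.
Then $v(\omega+1)\geq1$ as well, and $v(\omega-\omega^{-1})\geq2$.
\end{proof}

The two estimates together leave only one possibility.

\begin{proposition}\label{paired}
The paired zeros of $f$ are exactly the common zeros of $a$ and $z^{2\ell}-1$.
Each of them is a simple zero of $f$.
\end{proposition}
\begin{proof}
If $\ell=1$, then \cref{spectra} says that a paired zero $\alpha$ has $(\alpha-\alpha^{-1})^2=-2$.
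So $\alpha$ is a primitive eighth root of unity, which cannot be a zero of the rational cubic $f$.
There are thus no paired zeros, and the constant $a$ has no zeros either.

Otherwise $\ell$ is even.
Let $\alpha$ be a paired zero and $\omega=\alpha^\ell$.
By Lemmas \ref{arch} and \ref{adic}, $(\omega-\omega^{-1})/4$ is an algebraic integer all of whose conjugates have modulus less than $1$.
It is therefore zero, so $\omega^2=1$ and $0=f(\alpha)=2a(\alpha)$.

Conversely, let $a(\alpha)=0$ and $\omega=\alpha^\ell=\pm1$.
Then $f(\alpha)=0$, and this zero is paired because $|\alpha|=1$.
Differentiating the formula in \cref{dc} gives
\[
\alpha f'(\alpha)=2\alpha a'(\alpha)-2\ell\omega b(\alpha).
\]
By \cref{basic}(iii), we have $|b(\alpha)|=\sqrt{2\ell}$, and $|a|\leq\sqrt{2\ell}$ on the unit circle.
Bernstein's inequality then gives $|a'(\alpha)|\leq(\ell-1)\sqrt{2\ell}$.
So $f'(\alpha)\neq0$.
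\end{proof}

\section{Sequences with Equal Autocorrelation}\label{rigidity}

For a function $\phi\colon\{0,\ldots,n-1\}\to\F_2$, let $\widehat\phi=\sum_x\phi(x)z^x\in\F_2[z]$.
Sums and products of such functions are taken pointwise.
Let $J_n=1+z+\cdots+z^{n-1}\in\F_2[z]$.
The {\it disagreement} of two binary sequences of length $n$ is the function that equals $1$ where their terms differ and $0$ elsewhere.
Both of our rigidity results rest on the following identity.

\begin{lemma}\label{key}
Let $f$ and $g$ be binary sequences of length $n$ with the same autocorrelation.
Let $\eps$ be the disagreement of $g$ and $f$, and let $\eps'$ be the disagreement of $g$ and $f^*$.
Then
\[
\widehat{\eps}\cdot\widehat{\eps'}=J_n\cdot\widehat{\eps\eps'},
\]
and $\eps(x)=\eps(n-1-x)$ for all $x$.
\end{lemma}
\begin{proof}
Since $ff^*=gg^*$, we have
\begin{equation}\label{product}
\frac{f-g}2\cdot\frac{f^*-g}2=gW,\qquad\text{where }W=\frac{g+g^*-f-f^*}4.
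\end{equation}
The left side is in $\Z[z]$ and $g$ has leading coefficient $\pm1$, so $W\in\Z[z]$.
A sum of four signs is divisible by $4$ only if their product is $1$.
Hence $f_xg_x=f^*_xg^*_x$, which is the second claim.

The coefficient $W_x$ is odd if and only if $g_x=g^*_x=-f_x=-f^*_x$.
As $f_xg_x=f^*_xg^*_x$, this is equivalent to $g_x=-f_x=-f^*_x$, that is, to $\eps(x)\eps'(x)=1$.
Reducing \eqref{product} modulo $2$ now gives the first claim.
\end{proof}

Observe that $\eps+\eps'$ is the disagreement of $f$ and $f^*$, so it does not depend on $g$.

\begin{proposition}\label{dcrigid}
If $a$ and $b$ are coprime binary sequences of length $\ell$, then $f=\DC(a,b)$ is rigid.
\end{proposition}
\begin{proof}
Let $g$, $\eps$, and $\eps'$ be as in \cref{key}, with $n=4\ell$, and let $\delta=\eps+\eps'$.
We first show that $g$ or $g^*$ is a double concatenation.
Comparing $a|b|a|{-b}$ with ${-b^*}|a^*|b^*|a^*$ shows that $\delta(x+2\ell)=\delta(x)+1$ for $0\leq x<2\ell$.
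Since $1+z^{2\ell}=(1+z)J_{2\ell}$, it follows that $J_{2\ell}$ divides $\widehat\delta=\widehat\eps+\widehat{\eps'}$.
By \cref{key}, the product $\widehat\eps\cdot\widehat{\eps'}$ is divisible by $J_{4\ell}=(1+z)J_{2\ell}^2$.

Let $p^e$ be a power of an irreducible polynomial that divides $J_{2\ell}$.
Then $p^{2e}$ divides the product, so $p^e$ divides one of $\widehat\eps$ and $\widehat{\eps'}$.
It also divides their sum, so it divides both.
Thus both are multiples of $J_{2\ell}$, and one of the two cofactors is divisible by $1+z$.
So $1+z^{2\ell}$ divides $\widehat\eps$ or $\widehat{\eps'}$, which means that $\eps$ or $\eps'$ has period $2\ell$.
Replacing $g$ with $g^*$ replaces $\eps(x)$ with $\eps'(n-1-x)$, so we may assume that $\eps$ has period $2\ell$.
Then $g=\DC(a',b')$ for some binary sequences $a'$ and $b'$ of length $\ell$.

With $w=z^\ell$, \cref{dc} gives
\[
f\conj f=2(a\conj a+b\conj b)+(w^2+w^{-2})(a\conj a-b\conj b)+(w^{-1}-w^3)\conj ab+(w-w^{-3})a\conj b.
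\]
Let $S$, $D$, and $E$ be the changes in $a\conj a+b\conj b$, in $a\conj a-b\conj b$, and in $\conj ab$ when $(a,b)$ is replaced with $(a',b')$.
These are real Laurent polynomials with exponents strictly between $-\ell$ and $\ell$.
They satisfy $D_0=0$, $D_s=D_{-s}$, and
\[
2S+(w^2+w^{-2})D+(w^{-1}-w^3)E+(w-w^{-3})\conj E=0.
\]
The coefficient of $z^{3\ell+s}$ shows that $E_s=0$ for $s\geq0$.
For $0<s<\ell$, the coefficients of $z^{3\ell-s}$ and $z^{\ell+s}$ show that
\[
D_{\ell-s}-E_{-s}=0\qquad\text{and}\qquad D_{\ell-s}+E_{-s}=0.
\]
Hence $D=E=0$, and then $S=0$.
So $a'\conj{a'}=a\conj a$ and $\conj{a'}b'=\conj ab$, and dividing gives $b'/a'=b/a$.
Since $a$ and $b$ are coprime and $\deg a'=\deg a$, we conclude that $(a',b')=\pm(a,b)$, so $g=\pm f$.
\end{proof}

When $n=2^m$, the identity in \cref{key} is best expressed in terms of Boolean functions.
Write $\phi\colon\{0,\ldots,2^m-1\}\to\F_2$ in algebraic normal form as $\phi=\sum_I\phi_I\prod_{i\in I}x_i$, where $I$ runs over the subsets of $\{0,\ldots,m-1\}$.
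Put
\[
\widetilde\phi(y)=\sum_I\phi_I\prod_{i\in I}y^{2^i}\in\F_2[y].
\]
This polynomial has degree less than $2^m$, and it has degree less than $2^{m-1}$ exactly when $\phi$ does not involve $x_{m-1}$.
For $\phi=\prod_{i\in I}x_i$ we have $\widehat\phi=\prod_{i\in I}z^{2^i}\prod_{i\notin I}(1+z)^{2^i}$.
By linearity, every $\phi$ satisfies
\begin{equation}\label{tilde}
\widehat\phi(z)=(1+z)^{n-1}\,\widetilde\phi\bigl(z/(1+z)\bigr)=J_n(z)\,\widetilde\phi\bigl(z/(1+z)\bigr).
\end{equation}

\begin{lemma}\label{affine}
Let $\phi$ and $\psi$ be Boolean functions of $m$ variables such that $\phi+\psi$ is affine and $\widetilde\phi\cdot\widetilde\psi=\widetilde{\phi\psi}$.
Then $\phi$ and $\psi$ are affine, and they involve only variables that occur in $\phi+\psi$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial.
Since $\widetilde{\phi\psi}$ has degree less than $2^m$, one of the two functions, say $\phi$, does not involve $x_{m-1}$.
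As $\phi+\psi$ is affine, we have $\psi=\psi_0+ex_{m-1}$, where $e\in\F_2$ and $\psi_0$ does not involve $x_{m-1}$.
The term $ex_{m-1}$ contributes $ey^{2^{m-1}}\widetilde\phi$ to both sides of the assumed identity.
So $\widetilde\phi\cdot\widetilde{\psi_0}=\widetilde{\phi\psi_0}$, and the induction hypothesis applies to $\phi$ and $\psi_0$.
\end{proof}

\begin{proposition}\label{stdrigid}
A standard binary Golay sequence $f$ of length $2^m$ with $m\geq2$ is rigid and is not reciprocal.
\end{proposition}
\begin{proof}
Reversal complements all the bits of $x$.
By \eqref{standard}, the disagreement of $f$ and $f^*$ is therefore $x_{\pi(0)}+x_{\pi(m-1)}$ plus a constant.
This function is not constant, so $f$ is not reciprocal.

Let $g$, $\eps$, and $\eps'$ be as in \cref{key}.
By \eqref{tilde} we have $\widetilde\eps\cdot\widetilde{\eps'}=\widetilde{\eps\eps'}$.
So \cref{affine} shows that $\eps$ is an affine function of $x_{\pi(0)}$ and $x_{\pi(m-1)}$.
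By the last part of \cref{key}, complementing all the bits does not change $\eps$, so $\eps$ involves both of these variables or neither.
If it involves neither, then $g=\pm f$.
If it involves both, then $\eps'$ is constant and $g=\pm f^*$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{seed}, and \ref{std}}\label{proofs}

Ljunggren's device turns rigidity into information about factors.

\begin{lemma}\label{ljunggren}
Let $f$ be a binary sequence of length $n$ that is rigid and not reciprocal.
Suppose that $-1$ is congruent to a power of $2$ modulo the odd part of $n$.
Then $f$ has exactly one nonreciprocal irreducible factor over $\Q$, counted with multiplicity.
\end{lemma}
\begin{proof}
A product of reciprocal polynomials is reciprocal, so $f$ has a nonreciprocal irreducible factor $h\in\Z[z]$.
The first and last coefficients of $h$ are $\pm1$.
By \eqref{modtwo}, the zeros of $h$ modulo $2$ are roots of unity whose orders divide the odd part of $n$.
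Their multiset is stable under squaring, and hence under inversion by our hypothesis.
So $h^*\equiv h\pmod2$.

Let $g=(f/h)h^*\in\Z[z]$.
Then $g\equiv f\pmod2$, so all $n$ coefficients of $g$ are odd.
Also $g\conj g=f\conj f$, so their squares sum to $n$.
Thus $g$ is binary, and it has the same autocorrelation as $f$.
Since $h$ is not reciprocal, we have $g\neq\pm f$, and rigidity forces $g=\pm f^*$.
This means that
\begin{equation}\label{ratio}
f^*/f=\pm h^*/h.
\end{equation}
The right side is in lowest terms, so $h$ is determined by $f$ up to sign.
Therefore $f=h^tR$ with $R$ reciprocal and $t\geq1$.
Then $f^*/f=\pm(h^*/h)^t$, and \eqref{ratio} gives $t=1$.
\end{proof}

\begin{proof}[Proof of \cref{seed}]
Part (i) follows from \cref{paired}, since zeros on the unit circle are paired.
That proposition also shows that no zero of $f/c$ is a paired zero of $f$.
So every irreducible factor of $f/c$ is nonreciprocal.
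As $\deg(f/c)\geq3\ell$, there is at least one such factor, and $f$ is not reciprocal.
By \cref{basic}(i) and \cref{dcrigid}, $f$ is rigid.
The odd parts of $\ell$ and $4\ell$ are equal, so under the hypothesis of (ii), \cref{ljunggren} shows that $f/c$ is irreducible.
\end{proof}

\begin{proof}[Proof of \cref{main}]
Apply \cref{seed} to $P_k=\DC(P_{k-2},Q_{k-2})$, and let $c_k$ be the monic greatest common divisor of $P_{k-2}$ and $z^{2^{k-1}}-1$.
Then $P_k/c_k$ is irreducible and has no zero on the unit circle.
From $P_0=1$ and $P_1=1+z$ we get $c_2=1$ and $c_3=1+z$.
For $k\geq4$, the zeros of $P_{k-2}$ on the unit circle are those of $c_{k-2}$, so $c_k=c_{k-2}$.
This proves the claims about $P_k$, and \cref{PQ} transfers them to $Q_k$.
\end{proof}

\begin{proof}[Proof of \cref{std}]
The first sentence follows from \cref{stdrigid} and \cref{ljunggren}.
Suppose that $(f,g)$ is a Golay pair with $f$ standard, and let $g_0$ be a standard sequence such that $(f,g_0)$ is a Golay pair.
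Then $g$ and $g_0$ have the same autocorrelation.
So $g$ is one of $\pm g_0$ and $\pm g_0^*$, all of which are standard.
\end{proof}

The block structure in \cref{seed} cannot be dropped, even for standard sequences.

\begin{example}\label{sixteen}
The standard sequence of length $16$ with $F=x_0x_3+x_3x_1+x_1x_2+x_1+x_3$ factors as
\[
(1-z^2+2z^5-z^8+z^{10})(1+z+z^4-z^5).
\]
Call the first factor $R$.
At $z=e^{i\theta}$ we have $z^{-5}R(z)=2+2\cos5\theta-2\cos3\theta$, which equals $2$ at $\theta=0$ and $-1$ at $\theta=2\pi/3$.
So $R$ has a zero on the unit circle.
Since $R\equiv(1+z)^{10}\pmod2$ and $R(1)=2$, the polynomial $R(1+z)$ is Eisenstein, so $R$ is irreducible.
A cyclotomic polynomial that takes the value $2$ at $1$ has degree a power of $2$.
Hence this zero is not a root of unity.
\end{example}

\section{Factorization over Cyclotomic Fields}\label{cycsec}

We begin with the exception to \cref{cyc}.

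\begin{example}
We have $P_3=(1+z)\bigl(1+(z-z^2+z^3)^2\bigr)$, and the second factor splits into two cubics over $\Q(i)$.
Applying $\ddag$ to one of the cubics and rescaling gives the quaternary sequence $(1,-i,i,1,1,i,-i,1)$, which therefore has the same autocorrelation as $P_3$.
\end{example}

The sequence in this example is its own reverse.
The next lemma shows that nothing like it exists for larger odd $k$.

\begin{lemma}\label{palindrome}
Let $k\geq5$ be odd.
No sequence $g$ with $g^*=g$ and with all terms of modulus $1$ has the same autocorrelation as $P_k$.
\end{lemma}
\begin{proof}
The sequence $P_k$ begins with $P_3$ and ends with $-Q_3$.
So modulo $z^5$ we have
\[
P_kP_k^*\equiv(1+z+z^2-z^3+z^4)(1-z+z^2+z^3+z^4)\equiv1+z^2+5z^4.
\]
Suppose that $g$ exists, and scale it so that $g_0=1$.
Since $g^*=g$, the coefficient of $z^s$ in $gg^\ddag=P_kP_k^*$ is $\sum_{j=0}^sg_j\conj{g_{s-j}}$.
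The cases $s=1$ and $s=2$ give $\RePart g_1=\RePart g_2=0$, so $g_1\conj{g_2}=\pm1$.
For $s=4$, five numbers of modulus $1$ have sum $5$, so $g_3=g_1$.
The coefficient of $z^3$ is then $2\RePart g_3+2\RePart(g_1\conj{g_2})=\pm2$, whereas it should be $0$.
\end{proof}

\begin{proof}[Proof of \cref{cyc}]
By \cref{PQ}, it is enough to treat $f=P_k$.
Let $n=2^k$, and write $f=\pm ch$, where $c$ is $1$ or $1+z$ and $h$ is the monic irreducible polynomial provided by \cref{main}.
Suppose that $h$ is reducible over a cyclotomic field $L$, and let $\alpha$ be a zero of $h$.
Since $L/\Q$ is abelian, $\Q(\alpha)\cap L$ is an abelian extension of $\Q$ other than $\Q$ itself.
It therefore contains a Galois extension $K$ of $\Q$ of prime degree, and $K$ is either totally real or imaginary quadratic.

Let $B$ be the minimal polynomial of $\alpha$ over $K$, so that $\deg B=\deg h/[K:\Q]$.
Put $A=f/B$ and $g=AB^\ddag$.
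These polynomials have algebraic integer coefficients in $K$, and $g\conj g=f\conj f$.
Modulo any prime of $K$ above $2$, we have $f\equiv(1+z)^{n-1}$, and so $B\equiv(1+z)^{\deg B}$.
Complex conjugation permutes these primes, so $B^\ddag$ satisfies the same congruences.
Hence $g\equiv f$ modulo such a prime, and all $n$ terms of $g$ are nonzero.

The numbers $g_x\conj{g_x}$ are thus totally positive algebraic integers, and their sum is $n$.
By the arithmetic--geometric mean inequality, the mean of the conjugates of $g_x\conj{g_x}$ is at least $1$, with equality only if $g_x\conj{g_x}=1$.
So every term of $g$ has modulus $1$.

If $K$ is real, then $g$ is binary.
By \cref{dcrigid}, $g$ is $\pm f$ or $\pm f^*$, so $B$ or $A$ is reciprocal.
Each of $A$ and $B$ vanishes at some zero of $h$, and that zero would be a paired zero of $f$.
This contradicts \cref{paired}.

If $K$ is imaginary quadratic, then $h=BB'$, where $B'$ is obtained by conjugating the coefficients of $B$.
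So $\deg h$ is even, which makes $k$ odd and hence at least $5$.
As $B^\ddag=(B')^*$, we have $g=\pm(1+z)B'(B')^*$, and so $g^*=g$.
This contradicts \cref{palindrome}.

Thus $h$, and with it $h^*$, is irreducible over $L$.
If a sequence $g\in L[z]$ has the same autocorrelation as $f$, then $gg^\ddag=c^2hh^*$.
The map $\ddag$ preserves $L[z]$, fixes $c$, and exchanges the nonassociate irreducibles $h$ and $h^*$.
By unique factorization, $g$ is a scalar multiple of $ch$ or $ch^*$.
Comparing autocorrelations at shift $0$ shows that the scalar has modulus $1$.
\end{proof}

\section{Zeros in the Unit Disk}\label{disk}

Let $\T$ be the unit circle, and let $dz$ denote its invariant probability measure.
Put
\[
H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad M(z)=H\begin{pmatrix}1&0\\0&z\end{pmatrix},\quad G_k(z)=M(z^{2^{k-1}})\cdots M(z^2)M(z).
\]
These matrices are unitary for $z\in\T$.
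The vector $v_k(z)=2^{-(k+1)/2}(P_k(z),Q_k(z))^{\mathsf T}$ satisfies $v_k(z)=G_k(z)v_0$.
Rodgers \cite{Rodgers} proved that products of this kind equidistribute.
We need $G_k(z)$ to be asymptotically independent of $z^{2^k}$ as well, and we give a complete proof along his lines.

\begin{lemma}\label{equi}
If $z$ is uniformly distributed on $\T$, then the distribution of $(z^{2^k},G_k(z))$ in $\T\times\mathrm{PU}(2)$ tends to Haar measure as $k\to\infty$.
\end{lemma}
\begin{proof}
For $d\geq1$, let $V$ be the space of homogeneous polynomials of degree $2d$ in $X$ and $Y$, with the action
\[
(\rho(A)\Phi)(X,Y)=(\det A)^{-d}\,\Phi\bigl((X,Y)A\bigr)
\]
and an inner product invariant under $\mathrm U(2)$.
These are all the nontrivial irreducible representations of $\mathrm{PU}(2)$.
Since $z^{2^k}$ is uniformly distributed, the Peter--Weyl theorem reduces the lemma to showing that
\begin{equation}\label{weyl}
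\int_\T z^{j2^k}\rho(G_k(z))\Phi\,dz\longrightarrow0\qquad\text{for all }d\geq1,\ j\in\Z,\text{ and }\Phi\in V.
\end{equation}

Let $\mathcal E$ be the space of $V$-valued Laurent polynomials with exponents in $[-d,d]$, equipped with the $L^2(\T)$ norm.
For $\Phi\in\mathcal E$, define $\mathcal T\Phi$ by requiring $(\mathcal T\Phi)(z^2)$ to be the even part of $\rho(M(z))\Phi(z)$.
Then $\mathcal T$ maps $\mathcal E$ to itself.
We have $\|\mathcal T\Phi\|\leq\|\Phi\|$, with equality only if $\rho(M(z))\Phi(z)$ is even.
Since $G_k(z)=G_{k-1}(z^2)M(z)$, the integral in \eqref{weyl} equals $\int_\T z^j(\mathcal T^k\Phi)(z)\,dz$.
As $\mathcal E$ is finite-dimensional, it suffices to show that $\mathcal T$ has no eigenvalue of modulus $1$.

Suppose that $\mathcal T\Phi=\lambda\Phi$ with $|\lambda|=1$ and $\Phi\neq0$.
Then $\rho(M(z))\Phi(z)=\lambda\Phi(z^2)$.
Write $\Phi=\sum_{e=-d}^D\Phi_ez^e$ with $\Phi_D\neq0$ and $D\leq d$.
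Applying the involution $\rho(H)$ gives
\begin{equation}\label{eigen}
\sum_ez^{e-d}\Phi_e(X,zY)=\lambda\sum_ez^{2e}\rho(H)\Phi_e.
\end{equation}
A monomial $X^{2d-t}Y^t$ of $\Phi_e$ appears on the left multiplied by $z^{e+t-d}$, and no two such terms can cancel.
The powers of $z$ on the right are even and have exponents at most $2D$.
So every monomial of $\Phi_D$ has $t\leq d+D$ and $t\equiv d+D\pmod2$.
This shows that $X^{d-D}$ divides $\Phi_D$ and that $\Phi_D(X,-Y)=\pm\Phi_D(X,Y)$.

Only monomials with $t\geq d+D$ contribute to the coefficient of $z^{2D}$ on the left of \eqref{eigen}.
So $Y^{d+D}$ divides $\rho(H)\Phi_D$, and hence $(X-Y)^{d+D}$ divides $\Phi_D$.
By the symmetry in $Y$, so does $(X+Y)^{d+D}$.
Counting degrees gives $(d-D)+2(d+D)\leq2d$, so $D=-d$ and $\Phi$ is a scalar multiple of $z^{-d}X^{2d}$.
Then \eqref{eigen} says that $X^{2d}$ is an eigenvector of $\rho(H)$, which is false.
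\end{proof}

For real $s$, we consider the logarithmic mean
\[
I_k(s)=\int_\T\log\frac{|P_k(e^{s/2^k}z)|}{2^{(k+1)/2}}\,dz.
\]
Erd\'elyi \cite{Erdelyi-Mahler} proved that the Mahler measure of $P_k$ is asymptotic to $\sqrt{2^{k+1}/e}$, that is,
\begin{equation}\label{mahler}
\lim_{k\to\infty}I_k(0)=-\frac12.
\end{equation}
For $s\neq0$ we need only an upper bound.

\begin{proposition}\label{upper}
For every real $s\neq0$,
\[
\limsup_{k\to\infty}I_k(s)\leq-\frac12+\frac12\log\frac{e^{2s}-1}{2s}.
\]
\end{proposition}
\begin{proof}
Fix $r\geq1$ and let $k\geq r$.
Put $\sigma=e^{s/2^k}$ and $\eta=e^{|s|/2^r}-1$.
For $w\in\T$, let $R(w)$ be the first row of $G_r(e^{s/2^r}w)$, which is nonzero because the matrix is invertible.
For $z\in\T$ and $w=z^{2^{k-r}}$, we have
\[
2^{-(k+1)/2}P_k(\sigma z)=R(w)\,v_{k-r}(\sigma z).
\]
Replacing $z$ with $\sigma z$ multiplies the unitary factor $M(z^{2^j})$ by $\diag(1,\sigma^{2^j})$.
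Therefore
\[
\|v_{k-r}(\sigma z)-v_{k-r}(z)\|\leq\prod_{j<k-r}\bigl(1+|\sigma^{2^j}-1|\bigr)-1\leq\eta,
\]
and so
\[
I_k(s)\leq\int_\T\log\bigl(|R(w)v_{k-r}(z)|+\eta\|R(w)\|\bigr)\,dz.
\]
The integrand is a continuous function of $(w,G_{k-r}(z))\in\T\times\mathrm{PU}(2)$.
If $G$ is Haar distributed and $R$ is a fixed nonzero row, then $|RGv_0|^2/\|R\|^2$ is uniform on $[0,1]$.
So \cref{equi} gives
\[
\limsup_{k\to\infty}I_k(s)\leq\int_\T\log\|R(w)\|\,dw+\int_0^1\log(\sqrt t+\eta)\,dt.
\]

The two entries in the first row of $G_r$ are the even and odd parts of $2^{-r/2}P_r$.
By concavity of the logarithm and Parseval's identity, the first integral is at most
\[
\frac12\log\Bigl(2^{-r}\sum_{j=0}^{2^r-1}e^{2sj/2^r}\Bigr).
\]
As $r\to\infty$, this tends to $\frac12\log\int_0^1e^{2st}\,dt$, while the second integral tends to $-1/2$.
\end{proof}

\begin{proof}[Proof of \cref{half}]
Let $N_k$ be the number of zeros of $P_k$ in the open unit disk.
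Jensen's formula gives
\[
I_k(s)-I_k(0)=\sum_{P_k(\alpha)=0}\bigl(\max\{s/2^k,\log|\alpha|\}-\max\{0,\log|\alpha|\}\bigr).
\]
A term with $|\alpha|<1$ is at least $s/2^k$, and the other terms are nonnegative.
So $sN_k/2^k\leq I_k(s)-I_k(0)$ for every real $s$.
By \eqref{mahler} and \cref{upper},
\[
\limsup_{k\to\infty}\frac{sN_k}{2^k}\leq\frac12\log\frac{e^{2s}-1}{2s}=\frac s2+O(s^2)\qquad\text{as }s\to0.
\]
Letting $s$ tend to $0$ from each side shows that $N_k/2^k\to1/2$.
By \cref{PQ}, the zeros of $Q_k$ inside the unit circle correspond to the zeros of $P_k$ outside it.
Since $P_k$ has at most one zero on the circle, the claim for $Q_k$ follows.
\end{proof}

\section{Open Problems}\label{open}

\cref{main} says that the Galois group of the nonlinear factor of $P_k$ is transitive.
\cref{cyc} says that its commutator subgroup is transitive too when $k\neq3$.
Our method relies on a sum of squared moduli being positive at every complex embedding, and so it does not apply over general number fields.

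\begin{problem}
For $k\geq4$, is the Galois group of the nonlinear irreducible factor of $P_k$ the full symmetric group on its zeros?
\end{problem}

\cref{std} treats all standard binary sequences but compares them only with binary sequences.
\cref{cyc} allows every polyphase alphabet but treats only the Rudin--Shapiro sequences.
We have not been able to combine the two.

\begin{problem}
Let $f$ be a standard binary Golay sequence of length $2^m$ with $m\geq4$.
If a sequence of roots of unity has the same autocorrelation as $f$, must it be a scalar multiple of $f$ or $f^*$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BHKP}
L.~Bary-Soroker, D.~Hokken, G.~Kozma, and B.~Poonen, \emph{Irreducibility of Littlewood polynomials of special degrees}, arXiv preprint, 2023.

\bibitem{BDM}
P.~Borwein, E.~Dobrowolski, and M.~J. Mossinghoff, \emph{Lehmer's problem for polynomials with odd coefficients}, Ann. of Math. (2) \textbf{166} (2007), 347--366.

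\bibitem{Borwein-Ferguson}
P.~B. Borwein and R.~A. Ferguson, \emph{A complete description of Golay pairs for lengths up to 100}, Math. Comp. \textbf{73} (2004), 967--985.

\bibitem{Brillhart}
J.~Brillhart, \emph{On the Rudin--Shapiro polynomials}, Duke Math. J. \textbf{40} (1973), 335--353.

\bibitem{Brillhart-Carlitz}
J.~Brillhart and L.~Carlitz, \emph{Note on the Shapiro polynomials}, Proc. Amer. Math. Soc. \textbf{25} (1970), 114--118.

\bibitem{BLM}
J.~Brillhart, J.~S. Lomont, and P.~Morton, \emph{Cyclotomic properties of the Rudin--Shapiro polynomials}, J. Reine Angew. Math. \textbf{288} (1976), 37--65.

\bibitem{Davis-Jedwab}
J.~A. Davis and J.~Jedwab, \emph{Peak-to-mean power control in OFDM, Golay complementary sequences, and Reed--Muller codes}, IEEE Trans. Inform. Theory \textbf{45} (1999), 2397--2417.

\bibitem{Erdelyi-Mahler}
T.~Erd\'elyi, \emph{The asymptotic value of the Mahler measure of the Rudin--Shapiro polynomials}, J. Anal. Math. \textbf{142} (2020), 521--537.

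\bibitem{Erdelyi-osc}
T.~Erd\'elyi, \emph{On the oscillation of the modulus of the Rudin--Shapiro polynomials on the unit circle}, Mathematika \textbf{66} (2020), 144--160.

\bibitem{Fiedler-Jedwab}
F.~Fiedler and J.~Jedwab, \emph{How do more Golay sequences arise?}, IEEE Trans. Inform. Theory \textbf{52} (2006), 4261--4266.

\bibitem{Filaseta}
M.~Filaseta, \emph{On the factorization of polynomials with small Euclidean norm}, Number Theory in Progress, Vol.~1, de Gruyter, Berlin, 1999, pp.~143--163.

\bibitem{Golay-51}
M.~J.~E. Golay, \emph{Static multislit spectrometry and its application to the panoramic display of infrared spectra}, J. Opt. Soc. Amer. \textbf{41} (1951), 468--472.

\bibitem{Golay-61}
M.~J.~E. Golay, \emph{Complementary series}, IRE Trans. Inform. Theory \textbf{7} (1961), 82--87.

\bibitem{Katz-Moore}
D.~J. Katz and E.~Moore, \emph{Sequence pairs with lowest combined autocorrelation and crosscorrelation}, arXiv preprint, 2017, revised 2022.

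\bibitem{Li-Chu}
Y.~Li and W.~B. Chu, \emph{More Golay sequences}, IEEE Trans. Inform. Theory \textbf{51} (2005), 1141--1145.

\bibitem{Ljunggren}
W.~Ljunggren, \emph{On the irreducibility of certain trinomials and quadrinomials}, Math. Scand. \textbf{8} (1960), 65--70.

\bibitem{Rodgers}
B.~Rodgers, \emph{On the distribution of Rudin--Shapiro polynomials and lacunary walks on $SU(2)$}, Adv. Math. \textbf{320} (2017), 993--1008.

\bibitem{Rudin}
W.~Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. \textbf{10} (1959), 855--859.

\bibitem{Shapiro}
H.~S. Shapiro, \emph{Extremal problems for polynomials and power series}, Master's thesis, Massachusetts Institute of Technology, 1951.

\bibitem{Turyn}
R.~J. Turyn, \emph{Hadamard matrices, Baumert--Hall units, four-symbol sequences, pulse compression, and surface wave encodings}, J. Combin. Theory Ser. A \textbf{16} (1974), 313--333.

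\end{thebibliography}

\end{document}
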